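\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\half}{\tfrac12}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[Extreme central values of prime twists]{Extreme central values of prime quadratic twists of modular $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that almost all newforms of large square-free level $N$ have prime quadratic twists with central values of Bondarenko--Seip size, in every dyadic range between $N^2$ and any fixed power of $N$. The main tool is an asymptotic formula for the twisted first moment of $L(\frac12,f\otimes\chi_p)$ over primes. For primes as large as a high power of $Q$, it holds with a power saving for all but $O(Q^{1+\delta})$ of the $\asymp Q^2$ newforms of square-free level at most $Q$. We use the recent zero-free half-plane for Dirichlet $L$-functions, and we do not assume GRH.
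\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lower bounds for the largest central value in a family of $L$-functions usually come from a twisted first moment, by Soundararajan's resonance method \cite{So08}. For conductors of size $X$ the method gives values as large as $\exp(c\sqrt{\log X/\log_2X})$, where $\log_j$ is the iterated logarithm. Bondarenko and Seip \cite{BS17} found that, for the zeta function, long and sparse resonators reach the larger scale $\exp(cB(X))$, where
\[
B(X)=\sqrt{\frac{\log X\log_3X}{\log_2X}};
\]
see also \cite{dT19}. Darbar and Maiti \cite{DM25} reached this scale for quadratic Dirichlet $L$-functions under GRH.

Let $\chi_p=(\frac{\cdot}{p})$ for an odd prime $p$. Jutila \cite{Ju81} evaluated the first moment of quadratic Dirichlet $L$-functions of prime conductor, and Baluyot and Pratt \cite{BP22} evaluated a mollified version. From there Fan, Hua and Xie \cite{FHX} obtained values of $L(\half,\chi_p)$ of Soundararajan's size. For prime-related moduli the scale $B(X)$ was reached under GRH in \cite{Ga26,DWZZa}. With a zero-free half-plane in place of GRH, it was reached at bounded height on the critical line in \cite{DWZZb}.

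Much less is known for the twists of a cusp form $f$. Hoffstein and Lockhart \cite{HL99} found large values among all quadratic twists. Motivated by Tate--Shafarevich groups, Hua and Huang \cite{HH23} found values of Soundararajan's size among twists of an elliptic curve by discriminants with at most $20$ prime factors. Hua \cite{Hu26} has reduced this number to $5$. For prime twists we know only of conditional work. Gao and Zhao \cite{GZ22} considered the first moment under GRH, and Dong and Li \cite{DL26} showed under GRH that a fixed elliptic curve has even prime twists with central value at most $\exp(-cB(X))$. The difficulty is that the approximate functional equation has at least as many terms as there are primes to average over. Square-root cancellation in every character sum therefore still leaves an error as large as the main term.

We overcome this difficulty for most forms. Fix an even weight $k\ge2$. For square-free $N>1$, let $\HH(N)$ be the set of newforms of weight $k$ on $\Gamma_0(N)$, and let $\HH(\le Q)$ be the union of these sets over $N\le Q$. For large $N$ and $Q$ we have $|\HH(N)|\asymp\varphi(N)$ and $|\HH(\le Q)|\asymp Q^2$. Write $w(f\otimes\chi_p)$ for the root number.

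\begin{theorem}\label{thm1}
Fix $A\ge2$ and $0<c<1$, and let $N$ be large and square-free. All $f\in\HH(N)$, apart from a proportion $O((\log_2N)^2/\log N)$, have the following property. For every $X$ with $N^2\le X\le N^A$,
\[
\max_{X<p\le2X}L(\half,f\otimes\chi_p)\ge\exp\bigg(c\sqrt{\frac{\log N\log_3N}{\log_2N}}\bigg)
\]
and
\[
\min_{\substack{X<p\le2X\\ w(f\otimes\chi_p)=1}}L(\half,f\otimes\chi_p)\le\exp\bigg(-c\sqrt{\frac{\log N\log_3N}{\log_2N}}\bigg).
\]
\end{theorem}

At the scale of \cite{FHX} there are far fewer exceptions: on average only $N^\delta$ at level $N$.

\begin{theorem}\label{thm2}
There is a constant $A_0\ge2$ with the following property. Fix $A\ge A_0$ and $\delta>0$. Then there is $c>0$ such that all but $O(Q^{1+\delta})$ forms $f\in\HH(\le Q)$ satisfy
\[
\max_{X<p\le2X}L(\half,f\otimes\chi_p)\ge\exp\bigg(c\sqrt{\frac{\log Q}{\log_2Q}}\bigg)
\]
for every $X$ with $Q^{A_0}\le X\le Q^A$. For the same $f$ and $X$, the minimum over twists of root number $1$ is at most the reciprocal of the right side.
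\end{theorem}

Both theorems rest on a $\mathrm{GL}(2)$ analogue of Jutila's theorem, which allows very long twists. For $\frac43X\le X'\le2X$ put
\[
\langle F(p)\rangle=\frac1{X'-X}\sum_{X<p\le X'}F(p)\log p .
\]
Let $\lambda_f(n)$ be the normalized Hecke eigenvalues of $f\in\HH(N)$. Let $\zeta^{(N)}$ be the zeta function without its Euler factors at primes dividing $N$. The letter $\ell$ always denotes a prime. For square-free $m\ge1$ put
\[
C_f=\frac{L(1,\sym^2f)}{\zeta^{(N)}(2)},\qquad
g_f(m)=\frac{\lambda_f(m)}{\sqrt m}\prod_{\ell\mid m,\ \ell\nmid N}\frac{\ell}{\ell+1},
\]
and define $E_f(m)$ by
\begin{equation}\label{eq:E}
\big\langle L(\half,f\otimes\chi_p)\chi_p(m)\big\rangle=C_f\,g_f(m)+E_f(m).
\end{equation}

\begin{theorem}\label{thm3}
Fix $A$ and $\eps>0$. Let $X\le Q^A$, and let $m\le\exp((\log Q)^2)$ be square-free with no prime factor exceeding $X$.
\begin{enumerate}
\item[(a)] If $N=Q$ is square-free and $X\ge N^2$, then $\sum_{f\in\HH(N)}|E_f(m)|^2\ll N^{1/2+\eps}$.
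\item[(b)] If $X\ge Q^{A_0}$, then $\sum_{f\in\HH(\le Q)}|E_f(m)|^2\ll Q^{1+\eps}$.
\end{enumerate}
\end{theorem}

In particular, for each $X\in[Q^{A_0},Q^A]$, all but $O(Q^{1+3\delta})$ forms in $\HH(\le Q)$ satisfy
\[
\sum_{X<p\le2X}L(\half,f\otimes\chi_p)\log p=C_fX+O(XQ^{-\delta}).
\]

\begin{remark}
Since $A$ is arbitrary, the level may be an arbitrarily small power of the twisting prime. In Theorem \ref{thm1} we have $B(N)\asymp_AB(Np^2)$, so the values have Bondarenko--Seip size in terms of their own conductor.
\end{remark}

\begin{remark}
The theorems say nothing about one fixed form as $X\to\infty$, and we have not been able to treat that case; see \S\ref{sec:remarks}. We also do not show that the small values are non-zero.
\end{remark}

\begin{remark}
One input is a recent preprint: the theorem \cite{OA26} that Dirichlet $L$-functions have no zeros in $\Re s>7/8$ (see also \cite[Corollary 14.1]{Li26}). It enters only through Lemma \ref{lem:primes}. Any half-plane $\Re s>1-\eta$ with $0<\eta\le\frac18$ would do, with $N^{1/(4\eta)}$ in place of $N^2$ and with a larger $A_0$.
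\end{remark}

The idea behind Theorem \ref{thm3} is as follows. The off-diagonal part of the moment is an inner product between the coefficients of $f$ and a sequence of character sums over primes which does not depend on $f$. The quadratic large sieve bounds the norm of that sequence, and the bound just fails to exclude correlation with a single form. The coefficients of distinct forms are almost orthogonal, however, so the sequence can correlate with only a few of them. The great length of the sums now helps, because the automorphic large sieve is optimal for long sums.

We collect the tools in \S\ref{sec:prelim}. In \S\ref{sec:res} we deduce Theorems \ref{thm1} and \ref{thm2} from Theorem \ref{thm3} and two propositions. The diagonal terms and the two propositions are treated in \S\ref{sec:diag}, and the proof of Theorem \ref{thm3} is completed in \S\ref{sec:off}.

\section{Notation and preliminary results}\label{sec:prelim}

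Implied constants may depend on $k$, $A$, $\eps$ and the other parameters declared fixed. The value of $\eps$ may change from line to line. We always have $X\ge Q^2\ge N^2$, so the primes in $\langle\cdot\rangle$ do not divide $2N$. We use Deligne's bound $|\lambda_f(n)|\le\tau(n)$ freely.

\begin{lemma}[{\cite[Theorem 5.3 and Proposition 14.20]{IK04}}]\label{lem:afe}
Let $f\in\HH(N)$ and $p\nmid2N$. Then $f\otimes\chi_p$ has conductor $Np^2$ and root number $w(f)\chi_p(-N)$. For every $T>0$,
\[
L(\half,f\otimes\chi_p)=\sum_{n\ge1}\frac{\lambda_f(n)\chi_p(n)}{\sqrt n}\bigg(V\Big(\frac n{pT}\Big)+w(f)\chi_p(-N)V\Big(\frac{nT}{pN}\Big)\bigg),
\]
where, for any $\sigma>0$ and with $G(s)=(2\pi)^{-s}\Gamma(\frac k2+s)/\Gamma(\frac k2)$,
\begin{equation}\label{eq:V}
V(x)=\frac1{2\pi i}\int_{(\sigma)}G(s)x^{-s}\frac{\dd s}s=\frac1{\Gamma(k/2)}\int_{2\pi x}^\infty t^{k/2-1}e^{-t}\,\dd t .
\end{equation}
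\end{lemma}

Thus $V$ decreases from $1$ to $0$, and it decays exponentially.

\begin{lemma}\label{lem:primes}
For every integer $v\ne0$ and every $x\ge2$,
\[
\sum_{2<p\le x}\chi_p(v)\log p=x\,\mathbf 1_{v=\square}+O\big(x^{7/8}\log^2(2|v|x)\big).
\]
\end{lemma}

\begin{proof}
For $p\nmid2v$, the function $p\mapsto\chi_p(v)$ agrees with a primitive character of conductor at most $4|v|$. This character is trivial exactly when $v$ is a square. By \cite[Theorem 1.1]{OA26} and the functional equation, the non-trivial zeros of its $L$-function have real part in $[\frac18,\frac78]$. Insert this in the explicit formula \cite[Chapters 17 and 19]{Da00}, truncated at height $x$. Prime powers and primes dividing $2v$ contribute $O(\sqrt x\log x+\log2|v|)$.
\end{proof}

\begin{lemma}[{\cite[Theorem 1]{HB95}}]\label{lem:HB}
For $U\ge1$ and any complex numbers $\beta_p$,
\[
\sum_{a\le U}\mu(a)^2\Big|\sum_{X<p\le2X}\beta_p\chi_p(a)\Big|^2\ll(UX)^\eps(U+X)\sum_p|\beta_p|^2 .
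\]
\end{lemma}

For odd $a$ this is the dual form of Heath-Brown's inequality. For even $a$ one absorbs $\chi_p(2)$ into $\beta_p$.

\begin{lemma}\label{lem:LS}
Let $(\alpha_a)$ be supported on square-free $a\le U$. Then
\begin{equation}\label{eq:LS1}
\sum_{f\in\HH(N)}\Big|\sum_a\alpha_a\lambda_f(a)\Big|^2\ll(NU)^\eps(U+N)\sum_a|\alpha_a|^2 .
\end{equation}
Moreover there is a constant $C_0\ge2$ such that, for $\nu=1$ and $\nu=2$,
\begin{equation}\label{eq:LS2}
\sum_{f\in\HH(\le Q)}\Big|\sum_a\alpha_a\lambda_f(a^\nu)\Big|^2\ll(QU)^\eps(U+Q^{C_0})\sum_a|\alpha_a|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{eq:LS1} is the holomorphic case of \cite[Theorem 2]{DI82}, since each newform has harmonic weight $\gg N^{-1-\eps}$.

For $U\ge Q^{C_0}$, the bound \eqref{eq:LS2} is the large sieve of Duke and Kowalski \cite[Theorem 4]{DK00}, applied to the forms $f$ or to their symmetric squares. The symmetric squares are cuspidal and pairwise distinct. Indeed, a non-trivial quadratic twist of $f$ never has square-free level, and $\sym^2f$ determines $f$ up to quadratic twist \cite[Appendix]{DK00}. For $U<Q^{C_0}$, extend the sequence by zeros.
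\end{proof}

We take $A_0=4C_0$. We also need three facts about symmetric squares. First, $L(s,\sym^2f)=\zeta^{(N)}(2s)\sum_n\lambda_f(n^2)n^{-s}$ is entire, and
\begin{equation}\label{eq:Cf}
(\log N)^{-1}\ll C_f\ll(\log N)^3 .
\end{equation}
The lower bound is from \cite{GHL94}, and the upper bound is a standard consequence of Deligne's bound. Second, Iwaniec and Michel \cite{IM01} proved that
\begin{equation}\label{eq:IM}
\sum_{f\in\HH(N)}|L(\half+it,\sym^2f)|^2\ll(1+|t|)^8N^{1+\eps}.
\end{equation}
Third, by \cite[Proposition 2.13]{ILS00}, for $(n,N)=1$ we have
\begin{equation}\label{eq:trace}
\sum_{f\in\HH(N)}\lambda_f(n^2)=\frac{k-1}{12}\,\frac{\varphi(N)}n+O(nN^{3/4}).
\end{equation}

\section{The long resonance method}\label{sec:res}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
We treat the two theorems together. Case I refers to Theorem \ref{thm1}, with $Q=N$ and the family $\HH(N)$. Case II refers to Theorem \ref{thm2}, with the family $\HH(\le Q)$.

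Fix $0<\theta<\frac14$ and $0<\kappa<1$, and put
\[
K=\theta\log Q,\qquad y=K\log K,\qquad u_\ell=\log(\ell/y).
\]
Let $\PP$ be the set of primes in
\[
(ey,\,K^2]\quad\text{in Case I},\qquad (K^{2C_0},\,2^{\lfloor\log K\rfloor}K^{2C_0}]\quad\text{in Case II}.
\]
Thus $1\le u_\ell\ll\log K$ on $\PP$. Put
\[
S=\sum_{\ell\in\PP}\frac1{\ell u_\ell},\qquad W=\sqrt{KS},\qquad \rho_\ell=\kappa\sqrt{\frac KS}\;\frac1{u_\ell\sqrt\ell}.
\]
The prime number theorem gives $S\sim\log_2K/\log K$ in Case I and $S\asymp1/\log K$ in Case II. Hence
\begin{equation}\label{eq:W}
W\sim\sqrt\theta\,B(N)\quad\text{in Case I},\qquad W\asymp\sqrt{\frac{\log Q}{\log_2Q}}\quad\text{in Case II}.
\end{equation}
In both cases $\rho_\ell^2\le K/(S\ell)=o(1)$ uniformly on $\PP$.

For a square-free product $m$ of primes in $\PP$, put $u(m)=\sum_{\ell\mid m}u_\ell$. Let $\mathcal S$ be the set of such $m$ with $u(m)\le K$. Each of them has at most $K$ prime factors, so $\log m\ll K\log K$. Choose a sign $\xi=\pm1$ and define
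\[
r(m)=\prod_{\ell\mid m}\xi\rho_\ell\lambda_f(\ell),\qquad
\tilde r(m)=\prod_{\ell\mid m}2\rho_\ell,\qquad
R(p)=\sum_{m\in\mathcal S}r(m)\chi_p(m).
\]
In Case I these are the weights of \cite{BS17}, multiplied by Hecke eigenvalues as in \cite{DL26}. Only the truncation is different. Note that $|r|\le\tilde r$, and that $\tilde r$ and $\mathcal S$ do not depend on $f$.

We claim that
\begin{equation}\label{eq:l1}
\Big(\sum_{m\in\mathcal S}\tilde r(m)\Big)^2\le Q^{\theta+o(1)}.
\end{equation}
For fixed $\eta>0$, Rankin's trick bounds the sum over $m$ by
\[
\exp\Big((\half+\eta)K+2\sum_{\ell\in\PP}\rho_\ell e^{-(1/2+\eta)u_\ell}\Big)
=\exp\Big((\half+\eta)K+2\kappa\sqrt{\frac{Ky}S}\sum_{\ell\in\PP}\frac{e^{-\eta u_\ell}}{\ell u_\ell}\Big).
\]
The last sum is $O(1/\log K)$ in Case I and at most $K^{-\eta}S$ in Case II. So the second term in the exponent is $o(K)$ in both cases. As $\eta$ is arbitrary, \eqref{eq:l1} follows.

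Now consider
\[
M_1=\big\langle R(p)^2\,\mathbf 1_{w(f\otimes\chi_p)=1}\big\rangle,\qquad
M_2=\big\langle R(p)^2L(\half,f\otimes\chi_p)\big\rangle .
\]
The central value vanishes when the root number is $-1$. So if $M_1>0$, then $M_2/M_1$ is a weighted mean, with non-negative weights, of the central values with $X<p\le X'$ and root number $1$.

The indicator in $M_1$ equals $\frac12(1+w(f)\chi_p(-N))$, and a negative integer is not a square. By Lemma \ref{lem:primes}, \eqref{eq:l1} and $X\ge Q^2$, we get
\begin{equation}\label{eq:M1}
M_1=\half\mathcal M_1+O(Q^{\theta-1/4+\eps}),\qquad \mathcal M_1=\sum_{m\in\mathcal S}r(m)^2 .
\end{equation}
Write $m_1*m_2=m_1m_2/(m_1,m_2)^2$. By \eqref{eq:E},
\begin{equation}\label{eq:M2}
|M_2-C_f\mathcal M_2|\le\mathcal R_f,
\end{equation}
where
\begin{align*}
\mathcal M_2&=\sum_{m_1,m_2\in\mathcal S}r(m_1)r(m_2)g_f(m_1*m_2),\\
\mathcal R_f&=\sum_{m_1,m_2\in\mathcal S}\tilde r(m_1)\tilde r(m_2)|E_f(m_1*m_2)| .
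\end{align*}

Call $f$ \emph{regular} if
\begin{equation}\label{eq:reg}
\Big|\sum_{\ell\in\PP}\frac{\lambda_f(\ell^2)}{\ell u_\ell}\Big|\le\frac S{\sqrt{\log K}} .
\end{equation}
This condition does not involve $X$. The next two statements are proved in \S\ref{sec:diag}.

\begin{proposition}\label{prop:diag}
Uniformly for regular $f$, we have $\mathcal M_1\ge1$ and
\[
\mathcal M_2=\mathcal M_1\exp\big((2\kappa\xi+o(1))W\big).
\]
\end{proposition}

\begin{proposition}\label{prop:reg}
The number of forms that are not regular is $O(\varphi(N)(\log K)^2/K)$ in Case I and $O(Q)$ in Case II.
\end{proposition}

Theorem \ref{thm3} applies to every $m_1*m_2$. By Minkowski's inequality and \eqref{eq:l1},
\[
\sum_f\mathcal R_f^2\le N^{1/2+2\theta+o(1)}\quad\text{in Case I},\qquad
\sum_f\mathcal R_f^2\le Q^{1+2\theta+o(1)}\quad\text{in Case II}.
\]
Since $\exp(K^{2/3})=Q^{o(1)}$, the same bounds hold for the number of $f$ with $\mathcal R_f>\exp(-K^{2/3})$.

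Apply this, with $A+1$ in place of $A$, to the intervals $(X_i,\frac43X_i]$ with $X_i=(3/2)^i$. Every interval $(X,2X]$ in the theorems contains one of them, and $O(\log Q)$ of them suffice. Discard the forms that are not regular, and those with $\mathcal R_f>\exp(-K^{2/3})$ for some $i$.

For a remaining form, \eqref{eq:Cf} and Proposition \ref{prop:diag} give $C_f\mathcal M_2\ge\exp(-O(\sqrt K))$. Thus $\mathcal R_f$ is negligible in \eqref{eq:M2}. Since $\log C_f=o(W)$, we conclude from \eqref{eq:M1} that
\[
\frac{M_2}{M_1}=\exp\big((2\kappa\xi+o(1))W\big)
\]
for both signs $\xi$ and for all the intervals. Now use \eqref{eq:W}. Theorem \ref{thm1} follows on choosing $\kappa$ and $\theta$ with $2\kappa\sqrt\theta>c$. Theorem \ref{thm2} follows on choosing $\theta=\min(\delta/3,1/5)$ and $\kappa=\half$.
\end{proof}

\section{Estimation of diagonal terms}\label{sec:diag}

\subsection{The resonator}

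\begin{proof}[Proof of Proposition \ref{prop:diag}]
The term $m=1$ shows that $\mathcal M_1\ge1$. We have $\lambda_f(\ell)^2=\lambda_f(\ell^2)+\mathbf 1_{\ell\nmid N}$. At most $O(K/\log K)$ primes of $\PP$ divide $N$, and they contribute $O((\log K)^{-2})=o(S)$ to $S$. So \eqref{eq:reg} gives
\[
\sum_{\ell\in\PP}\frac{\lambda_f(\ell)^2}{\ell u_\ell}=(1+o(1))S .
\]
Put $z_\ell=r(\ell)g_f(\ell)$. Then $\xi z_\ell\ge0$, and the last formula yields
\begin{equation}\label{eq:two}
\sum_{\ell\in\PP}r(\ell)^2u_\ell=(\kappa^2+o(1))K,\qquad \sum_{\ell\in\PP}|z_\ell|=(\kappa+o(1))W .
\end{equation}

Without the conditions $u(m)\le K$, the sums $\mathcal M_1$ and $\mathcal M_2$ would be
\[
\Pi_1=\prod_{\ell\in\PP}(1+r(\ell)^2)\quad\text{and}\quad \Pi_2=\prod_{\ell\in\PP}(1+r(\ell)^2+2z_\ell).
\]
Both $r(\ell)$ and $z_\ell$ are uniformly $o(1)$, so \eqref{eq:two} gives
\begin{equation}\label{eq:ratio}
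\Pi_2=\Pi_1\exp\big((2\kappa\xi+o(1))W\big).
\end{equation}

Take $\beta=(\log K)^{-2}$, so that $\beta u_\ell=o(1)$ uniformly on $\PP$. By symmetry and Rankin's trick, both $|\mathcal M_1-\Pi_1|$ and $|\mathcal M_2-\Pi_2|$ are at most
\begin{align*}
&2e^{-\beta K}\prod_{\ell\in\PP}\big(1+r(\ell)^2e^{\beta u_\ell}+|z_\ell|(1+e^{\beta u_\ell})\big)\\
&\qquad\le2\Pi_1\exp\Big(-\beta K+\sum_{\ell\in\PP}r(\ell)^2(e^{\beta u_\ell}-1)+3\sum_{\ell\in\PP}|z_\ell|\Big)\\
&\qquad=\Pi_1\exp\big(-(1-\kappa^2+o(1))\beta K\big).
\end{align*}
Here we used \eqref{eq:two} and $W\le\sqrt K=o(\beta K)$. By \eqref{eq:ratio} this bound is $o(\Pi_1)$ and $o(\Pi_2)$, and the proposition follows.
\end{proof}

\subsection{Regular forms}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Consider Case I. If $\ell\mid N$ then $\lambda_f(\ell^2)=1/\ell$, so these primes contribute $O(1/y)$ to the sum in \eqref{eq:reg}. For the other primes, open the square. Use Deligne's bound when $\ell=\ell'$, and \eqref{eq:trace} with $n=\ell\ell'$ when $\ell\ne\ell'$. This gives
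\[
\sum_{f\in\HH(N)}\Big|\sum_{\ell\in\PP}\frac{\lambda_f(\ell^2)}{\ell u_\ell}\Big|^2\ll\frac{\varphi(N)}y+K^4N^{3/4}\ll\frac{\varphi(N)}y .
\]
Since $S\gg1/\log K$, Chebyshev's inequality proves the claim.

In Case II we use Linnik's device of taking many prime factors, as in \cite{DK00}. Split the range of $\PP$ into $\lfloor\log K\rfloor$ intervals $(P,2P]$. Let $n\asymp P/\log K$ be the number of primes in one such interval. For these primes put
\[
t_\ell=\frac{P\log(P/y)}{\ell u_\ell}\in[\tfrac13,1],\qquad x_\ell=t_\ell\lambda_f(\ell^2),\qquad s_h=\sum_\ell x_\ell^h .
\]
If $f$ is not regular, then $|s_1|\ge n/\log K$ for at least one interval. We count the forms for which this happens in a given interval.

Let $j=\lceil C_0\log Q/\log P\rceil$, so that $j\le1+\log Q/(2\log K)$. Let $e_i$ be the $i$th elementary symmetric polynomial in the $x_\ell$. We show by induction that
\begin{equation}\label{eq:newton}
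|e_i|\ge\frac{|s_1|}{2i}|e_{i-1}|\qquad(1\le i\le j).
\end{equation}
Newton's identity reads $ie_i=\sum_{h=1}^i(-1)^{h-1}e_{i-h}s_h$. We have $|s_h|\le3^hn$, and the induction hypothesis gives $|e_{i-h}|\le(2j/|s_1|)^{h-1}|e_{i-1}|$. Since $n\gg K^3$ and $j\ll K$, the terms with $h\ge2$ total at most
\[
\frac{36nj}{|s_1|}|e_{i-1}|\le\frac{|s_1|}2|e_{i-1}| .
\]
This proves \eqref{eq:newton}. Hence $|e_j|\ge(n/(2\log K))^j/j!$ for each form being counted.

On the other hand $e_j=\sum_a\alpha_a\lambda_f(a^2)$. The coefficients $\alpha_a$ do not depend on $f$, are supported on square-free $a\le(2P)^j$, and satisfy $\sum|\alpha_a|^2\le n^j/j!$. Also $Q^{C_0}\le(2P)^j\le Q^{C_0+o(1)}$. By \eqref{eq:LS2} with $\nu=2$, the number of forms is
\[
\ll Q^\eps(2P)^j\,\frac{j!\,(2\log K)^{2j}}{n^j}\le Q^\eps\Big(\frac{8jP(\log K)^2}n\Big)^j\le Q^\eps K^{(1+o(1))j}\ll Q^{1/2+2\eps}.
\]
Summing over the intervals finishes the proof.
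\end{proof}

\subsection{The main term of the twisted moment}

For an integer $v\ne0$ and $T>0$ put
\[
\gamma_{v,T}(n)=\Big\langle\chi_p(vn)V\Big(\frac n{pT}\Big)\Big\rangle,
\]
\[
\mathcal D_f(v,T)=\sum_{vn=\square}\frac{\lambda_f(n)}{\sqrt n}\gamma_{v,T}(n),\qquad
\mathcal O_f(v,T)=\sum_{vn\ne\square}\frac{\lambda_f(n)}{\sqrt n}\gamma_{v,T}(n).
\]
As $-Nmn$ is never a square, Lemma \ref{lem:afe} gives
\begin{equation}\label{eq:split}
E_f(m)=\big(\mathcal D_f(m,T)-C_fg_f(m)\big)+\mathcal O_f(m,T)+w(f)\,\mathcal O_f(-Nm,N/T).
\end{equation}

\begin{lemma}\label{lem:diag}
Let $N\le Q$, $1\le T\le Q$ and $Q^2\le X\le Q^A$, and let $m$ be as in Theorem \ref{thm3}. Then
\[
\sum_{f\in\HH(N)}|\mathcal D_f(m,T)-C_fg_f(m)|^2\ll Q^\eps NX^{-1/4}.
\]
\end{lemma}

\begin{proof}
The condition $mn=\square$ means that $n=mh^2$, and then $\chi_p(mn)=\mathbf 1_{p\nmid h}$. By Deligne's bound and the decay of $V$, restoring the terms with $p\mid h$ costs $O(Q^\eps/X)$ for each $f$.

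The Hecke relations show that $\sum_{i\ge0}\lambda_f(\ell^{2i+1})x^i$ equals $\sum_{i\ge0}\lambda_f(\ell^{2i})x^i$ multiplied by $\lambda_f(\ell)/(1+x)$ if $\ell\nmid N$, and by $\lambda_f(\ell)$ if $\ell\mid N$. So by \eqref{eq:V},
\[
\sum_{h\ge1}\frac{\lambda_f(mh^2)}{h\sqrt m}V\Big(\frac{mh^2}{pT}\Big)
=\frac1{2\pi i}\int_{(1)}G(s)(pT)^sg_f(m;s)\frac{L(1+2s,\sym^2f)}{\zeta^{(N)}(2+4s)}\frac{\dd s}s,
\]
where
\[
g_f(m;s)=\frac{\lambda_f(m)}{m^{1/2+s}}\prod_{\ell\mid m,\ \ell\nmid N}(1+\ell^{-1-2s})^{-1}.
\]
For $\Re s\ge-\frac14$ we have $|g_f(m;s)|\le\prod_{\ell\mid m}2\ell^{-1/4}(1-\ell^{-1/2})^{-1}\ll1$, uniformly in $m$. In the same region $1/\zeta^{(N)}(2+4s)$ is holomorphic and $O((N(1+|s|))^\eps)$.

Move the contour to $\Re s=-\frac14$. The residue at $s=0$ is $C_fg_f(m)$. By Minkowski's inequality, \eqref{eq:IM} and the decay of $G$, the new integral has $\ell^2$ norm $O(N^{1/2+\eps}X^{-1/4})$ over $f\in\HH(N)$, uniformly in $p$. Finally, average over $p$. We have $\langle1\rangle=1+O(Q^\eps X^{-1/8})$ by Lemma \ref{lem:primes}, and $C_fg_f(m)\ll Q^\eps$ by \eqref{eq:Cf}. Collecting the errors proves the lemma.
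\end{proof}

\section{Estimation of off-diagonal terms}\label{sec:off}

\begin{lemma}\label{lem:off}
Let $(\mathcal F,\Delta)$ be either $(\HH(N),N)$ with $N\le Q$, or $(\HH(\le Q),Q^{C_0})$. Let $Q^2\le X\le Q^A$. Suppose that $v\ne0$ and $T$ do not depend on $f\in\mathcal F$, and that $\log|v|\ll(\log Q)^2$ and $Q^{-1}\le T\le Q$. Then
\[
\sum_{f\in\mathcal F}|\mathcal O_f(v,T)|^2\ll Q^\eps\big(\Delta X^{-1/4}+1+T\big).
\]
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_{v,T}$. By the decay of $V$, the terms with $n>XTQ^\eps$ are negligible. Write each remaining $n$ uniquely as $ab$, with $a$ square-free, $b$ square-full and $(a,b)=1$. Then $\lambda_f(n)=\lambda_f(a)\lambda_f(b)$. The sum of $\tau(b)/\sqrt b$ over square-full $b\le XTQ^\eps$ is $O(Q^\eps)$.

Split $a$ into ranges $U\le a<2U$ with $1\le U\le XTQ^\eps$. By Minkowski's inequality it is enough to prove the stated bound, uniformly in $b$ and $U$, for
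\[
\mathcal E(b,U)=\sum_{f\in\mathcal F}\Big|\sideset{}{'}\sum_{U\le a<2U}\frac{\lambda_f(a)}{\sqrt a}\gamma(ab)\Big|^2 .
\]
The dash means that $a$ is square-free, $(a,b)=1$, $ab\le XTQ^\eps$ and $vab\ne\square$. Neither these conditions nor $\gamma$ depend on $f$, so Lemma \ref{lem:LS} gives
\begin{equation}\label{eq:EbU}
\mathcal E(b,U)\ll Q^\eps\Big(1+\frac\Delta U\Big)\sideset{}{'}\sum_{U\le a<2U}|\gamma(ab)|^2 .
\end{equation}

\emph{The range $U\le\Delta$.} The function $V$ is monotone and bounded by $1$. So Lemma \ref{lem:primes} and partial summation give $\gamma(ab)\ll Q^\eps X^{-1/8}$ whenever $vab\ne\square$. By \eqref{eq:EbU},
\[
\mathcal E(b,U)\ll Q^\eps\Delta X^{-1/4}.
\]

\emph{The range $U>\Delta$.} Use \eqref{eq:V} with $\sigma=1/\log Q$ to write
\[
\gamma(ab)=\frac1{2\pi i}\int_{(\sigma)}G(s)\Big(\frac T{ab}\Big)^s\sum_{X<p\le X'}\beta_p(s)\chi_p(a)\,\frac{\dd s}s,\qquad
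\beta_p(s)=\frac{\chi_p(vb)\,p^s\log p}{X'-X}.
\]
On this line $(T/ab)^s\ll1$ and $\sum_p|\beta_p(s)|^2\ll(\log X)/X$. Also $\int_{(\sigma)}|G(s)/s|\,|\dd s|\ll\log Q$. The large integer $v$ now affects only the values $\chi_p(vb)\in\{0,\pm1\}$. By positivity we may drop every condition in the dash except that $a$ is square-free. Then the Cauchy--Schwarz inequality and Lemma \ref{lem:HB} give
\[
\sideset{}{'}\sum_{U\le a<2U}|\gamma(ab)|^2\ll Q^\eps\Big(1+\frac UX\Big)\ll Q^{2\eps}(1+T).
\]
Since $\Delta/U<1$, the bound \eqref{eq:EbU} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(a) Take $T=\sqrt N$ in \eqref{eq:split}. Apply Lemma \ref{lem:diag} to the first term, and Lemma \ref{lem:off} with $\mathcal F=\HH(N)$ to the other two. Since $X\ge N^2$,
\[
\sum_{f\in\HH(N)}|E_f(m)|^2\ll N^\eps\big(NX^{-1/4}+\sqrt N\big)\ll N^{1/2+\eps}.
\]

(b) The last term of \eqref{eq:split} depends on the level through $v=-Nm$, so Lemma \ref{lem:off} applies to it only one level at a time. We therefore make that term short by taking $T=Q$ for every level. Then $N/T\le1$, and Lemmas \ref{lem:diag} and \ref{lem:off} show that the first and last terms contribute
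\[
\ll Q^\eps\sum_{N\le Q}\big(NX^{-1/4}+1\big)\ll Q^{1+\eps}.
\]
In the middle term $\mathcal O_f(m,Q)$, neither parameter depends on the level. By Lemma \ref{lem:off} with $\mathcal F=\HH(\le Q)$, it contributes $O(Q^\eps(Q^{C_0}X^{-1/4}+Q))$. This is $O(Q^{1+\eps})$ because $X\ge Q^{4C_0}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

In the range $U>\Delta$ we used nothing about the primes except the $\ell^2$ norm of their weights. All of the saving there comes from the orthogonality of distinct forms, and this is why the argument cannot single out one form.

For the same reason we obtain nothing about elliptic curves or their Tate--Shafarevich groups. The number of elliptic curves over $\mathbb Q$ of conductor at most $Q$ is expected to have order $Q^{5/6}$ \cite{Wa08}, so all of them could lie among the exceptions allowed by Theorem \ref{thm3}(b). To treat a fixed curve along these lines, one would need to improve on the quadratic large sieve for the sum of $\lambda_f(n)\chi_p(n)$ over $n,p\asymp X$.

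Finally, Farmer, Gonek and Hughes \cite{FGH07} predict that the logarithm of the maximum has order $\sqrt{\log X\log_2X}$. Theorem \ref{thm1} falls short of this by a factor of order $\log_2X/\sqrt{\log_3X}$, as does the best known bound for the zeta function.

\end{document}
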